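# Magnetic field driven dielectric relaxation in three-dimensional non-magnetic composites: exact laws for any microstructure

Claude

*Autonomous unpublished manuscript*

## Abstract

Parish and Littlewood showed that the Hall effect gives a two-dimensional conductor–dielectric mixture a resonance at $\omega\propto1/B$. The peak reported in nanotube/polyaniline composites instead keeps its frequency and broadens with field, which prompted a call for a three-dimensional theory. That theory is given here for any microstructure, field strength and field direction. Along each curve $\omega B=$ constant, the permittivity is a positive superposition of Debye terms with real rates, and every such superposition is approached by laminates. It follows that $|\partial\epsilon/\partial\ln\omega-\partial\epsilon/\partial\ln B|\le\epsilon''$. A single line of frequency $\omega_0$ and quality factor $Q$ obeys $|1+d\ln\omega_0/d\ln B|\le1/(2Q)$, and its damping cannot grow with field. These bounds are sharp. No geometry therefore lets this mechanism produce a single resonance that stays fixed or broadens. Vibration driven by the Lorentz force produces both features, and tests to separate the two mechanisms are given.

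## Introduction

A dielectric constant that responds to a magnetic field is often read as a sign of magnetoelectric coupling, but inhomogeneity can imitate it. Catalan showed this for interfacial polarization combined with magnetoresistance [1]. Parish and Littlewood (PL) showed that the Hall effect suffices [2]. Their two-dimensional medium resonates at $\beta\omega\tau=1$, where $\beta=\mu B$, $\mu$ is the mobility and $\tau$ is the dielectric relaxation time. The model describes the field-dependent peak in silicon [3,4]. Parish extended it to layers and left higher dimensions as an open question [4].

Maity, Patra, Tanty and Prasad found a field-induced peak at 63–160 Hz in composites of multi-walled carbon nanotubes and polyaniline (MWCNT/PANI) [5]. It appears for both field orientations and is absent in pure PANI. Its height and width grow with field, but its frequency does not change. They attributed it to inhomogeneity and concluded that a three-dimensional version of the PL theory was needed.

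The closest three-dimensional results are bounds on effective conductivity and Hall tensors, in strong [6] and weak [7] fields. They do not describe how a spectrum moves with field. Resonances set by the Hall conductivity are also known in particular capacitively coupled devices [8,9]. Spectral representations of composites are classical [10–12], including for antisymmetric coefficients [13]. At zero field they lead to known slope inequalities for relaxation spectra (see, e.g., [14]).

In this article the PL problem is treated in three dimensions without an effective-medium approximation. The main step is to hold $\omega B$ fixed, which makes the problem self-adjoint. The resulting laws show that the $1/B$ drift is not a peculiarity of two dimensions. The work is theoretical, and no measurements or simulations are reported.

## Results and discussion

Fields vary as $e^{st}$ with $s=i\omega$, and $\epsilon=\epsilon'-i\epsilon''$. The local displacement is $\mathbf D=\epsilon_d\mathbf E+\sum_a\mathbf P_a$. Each of finitely many carrier species $a$ occupies some part of the sample, carries the current $s\mathbf P_a$, and obeys

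$$\mathbf E=[\,k_a+s(\rho_a+Bh_a)\,]\,\mathbf P_a .\tag{1}$$

All tensors are real bounded functions of position, independent of $s$ and $B$. The bare permittivity $\epsilon_d$ and the resistivities $\rho_a$ are symmetric and uniformly positive. The Hall tensors $h_a$ are antisymmetric and contain the field direction. The restoring terms $k_a$ are symmetric and non-negative.

Free carriers, as in the PL model, have $k_a=0$. Bound carriers and dipolar relaxation have $k_a>0$. Inertia, inductance and carrier diffusion are neglected, as they are by PL.

Let $\mu$ be the supremum of $\|\rho_a^{-1/2}h_a\rho_a^{-1/2}\|$, which for isotropic conductors is the largest mobility $|R_H|/\rho$. The quantity $\epsilon(\omega,B)$ may be either the two-electrode permittivity of a sample of any shape or a diagonal element of the effective tensor of a periodic medium. Write $\Delta\epsilon=\epsilon(\omega,B)-\epsilon(\omega,0)$. All proofs are in Methods.

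**Result 1 (form of the response).** *For each $\kappa\ge0$ there is a finite positive measure $m_\kappa$, of bounded support on the real line, such that*

$$\epsilon(\omega,\kappa/\omega)=\epsilon_\infty+\int\frac{dm_\kappa(t)}{t+i\omega}\qquad(\omega>0).\tag{2}$$

*Neither $\epsilon_\infty$ nor the total weight of $m_\kappa$ depends on $\kappa$. Conversely, fix $\kappa>0$. Every function of the form (2) with $\epsilon_\infty>0$ is a locally uniform limit of responses of laminates made from one dielectric and isotropic conductors of unrestricted mobility.*

Equation (2) is thus the complete description of what can be observed along one curve $\omega B=\kappa$. The field redistributes the Debye rates $t$ and can make some of them negative.

The exact PL solution illustrates this. With $p=\beta\omega\tau$ it reads

$$\epsilon=\epsilon_d\frac{1+i\omega\tau}{\sqrt{i\omega\tau}\,\sqrt{(1+i\omega\tau)^2-p^2}} .$$

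At fixed $p$ its rates fill two bands, one with $t\tau$ between $0$ and $1-p$, and one with $t\tau>1+p$. The second band is unbounded because their conductor has no bare permittivity. The PL resonance condition $p=1$ is the point at which the first band passes through zero rate.

**Result 2 (drift inequality).** *At every frequency and field,*

$$\left|\frac{\partial\epsilon}{\partial\ln\omega}-\frac{\partial\epsilon}{\partial\ln B}\right|\le\epsilon'' ,\tag{3}$$

*and the constant 1 cannot be lowered. For $\delta>0$, let $\epsilon_j$ be the value at frequency $\omega(1+j\delta)$ and field $B/(1+j\delta)$. Then for every $n\ge1$,*

$$\left|\sum_{j=0}^n(-1)^j\binom nj\epsilon_j\right|\le n!\,\delta^n\,\epsilon''(\omega,B).\tag{4}$$

*If $\rho_a$ also depends differentiably on $B$, then (3) holds with $M\epsilon''$ on the right, where*

$$M=\sup\big\|1-\rho_a^{-1/2}\,(\partial\rho_a/\partial\ln B)\,\rho_a^{-1/2}\big\| .$$

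Inequalities (3) and (4) contain only measured quantities. A spectrum can vary rapidly with frequency only if the same variation travels along $\omega B=$ constant. The extension to field-dependent $\rho_a$ covers Catalan's mechanism. In particular, $M\le1$ for any scalar magnetoresistance with $0\le d\ln\rho/d\ln B\le2$.

Inequality (4) assumes no line shape, and data errors of size $\eta$ change its left side by at most $2^n\eta$. It also detects weak lines on a large background loss. As an estimate, take a narrow fixed line $\Delta\epsilon\simeq H/(x-i)$, with $x=2Q(\omega/\omega_0-1)$. Apply (4) with $n=4$ at $x=-2,\dots,2$, with and without field. To leading order in $1/Q$ this gives

$$|H|\lesssim\frac{5}{8Q^4}\,[\epsilon''(\omega_0,B)+\epsilon''(\omega_0,0)].$$

At $Q=10$, a fixed line much higher than $10^{-4}$ of the loss is already incompatible with (1).

When the spectrum has finitely many lines, exact bounds hold for lines of any height. Define a *background* to be a field-independent function

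$$\epsilon_{\rm bg}(s)=\epsilon_\infty+\int_{[0,\infty)}\frac{d\nu(t)}{t+s},$$

where $\nu$ is a finite signed measure. The zero-field spectrum, including dc conduction, is always a background.

**Result 3 (motion of lines).** *Suppose that, for $B$ in an open interval of positive fields, $\epsilon-\epsilon_{\rm bg}$ is a rational function of $s$ with exactly $N\ge1$ non-zero poles $s_1,\dots,s_N$, counted with multiplicity. Then the total damping $\Gamma=-\sum_ks_k$ is positive and*

$$-2\le\frac{d\ln\Gamma}{d\ln B}\le0 .\tag{5}$$

*Each simple pole $s_1$ obeys*

$$\left|1+\frac{d\ln s_1}{d\ln B}\right|\le\frac{|\mathrm{Re}\,s_1|}{|s_1|}\prod_{k\ne1}\left|\frac{s_k+\bar s_1}{s_k-s_1}\right| .\tag{6}$$

*For a single line ($N=2$), with denominator $s^2+\Gamma s+\omega_0^2$ and $Q=\omega_0/\Gamma$,*

$$\left|1+\frac{d\ln\omega_0}{d\ln B}\right|\le\frac1{2Q}.\tag{7}$$

*Laminates approach both ends of (5), and both ends of (7) at every $Q>1/2$.*

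The PL law $\omega_0\propto1/B$ therefore holds for a single line in every geometry, with an error in the exponent of at most $1/(2Q)$. A field-independent $\omega_0$ requires $Q\le1/2$, which means that there is no resonance. Even a line that only maintains $Q\ge1$ must drop in frequency by at least 42% between 1 T and 3 T.

**Result 4 (size of the effect).** *At every frequency and field,*

$$|\Delta\epsilon|\le(\mu B)^2\,\epsilon''(\omega,0),\tag{8}$$

*and this is sharp for every value of $\mu B$. There is also a field-independent function $\Phi(\omega)$, analytic in $s$ off the half-line $s\le0$, such that*

$$|\Delta\epsilon-B^2\Phi(\omega)|\le(\mu B)^4\,\epsilon''(\omega,0).\tag{9}$$

By (8), any observed change gives a lower bound on the mobility needed to explain it. Equation (9) shows how a stationary peak can occur in this model. In weak fields the change has a fixed shape and grows as $B^2$. That shape is relaxational, with no complex poles, and it does not broaden at this order.

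These results can now be compared with MWCNT/PANI. Only the published description of the spectra [5] is used, and the data have not been refitted. Suppose the reported $\Delta\epsilon$ is a single resonance. Then its fixed frequency contradicts (7), and its growing width independently contradicts (5). No arrangement of nanotubes, choice of mobilities or field orientation removes either conflict within (1). If the feature has some other shape, (3) and (4) provide the test.

A mechanism with inertia escapes these laws. Suppose a lead or part of the holder carries the measuring current $I$ and has a vibration mode of frequency $\Omega$, damping $\gamma$ and mass-normalized amplitude $\xi$. The Lorentz force gives $(s^2+\gamma s+\Omega^2)\xi=gBI$, where $g$ is a geometric coupling. The motion induces the voltage $gBs\xi$, so the mode adds the series impedance

$$Z_m=\frac{g^2B^2s}{s^2+\gamma s+\Omega^2}.$$

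This is the standard motional impedance of vibrating wires and beams, whose $B^2$ damping by an external load is also known [15,16].

Let the pellet have admittance $Y_0=G+sC$ and area-to-thickness ratio $\ell$. The apparent permittivity is $Y_0/[s\ell(1+Y_0Z_m)]$, and hence

$$\Delta\epsilon=-\frac{g^2B^2(G+sC)^2/\ell}{(1+g^2B^2C)s^2+(\gamma+g^2B^2G)s+\Omega^2}.\tag{10}$$

For a conducting pellet in which $C$ is negligible, this is a single line with

$$\omega_0=\Omega,\qquad\Gamma=\gamma+g^2GB^2,\qquad\frac{|\Delta\epsilon(\Omega)|}{\epsilon''(\Omega,0)}=1-\frac\gamma\Gamma .\tag{11}$$

Its frequency is fixed while its height and width grow, as reported. Since $|Z_m|\le g^2B^2/\gamma$, the line disappears when $|Y_0|\ll\gamma/(g^2B^2)$. Its absence in resistive PANI therefore does not exclude this mechanism. Turning the sample changes the couplings and can expose a second mode.

This explanation is a hypothesis. It does not predict the reported shifts with temperature and functionalization, which would have to be changes in $\Omega$. It can be tested through the height–width relation in (11), or by replacing the pellet with a resistor of equal conductance in the same mount.

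In summary, the PL theory has been extended to arbitrary three-dimensional microstructures. The response along each curve $\omega B=$ constant is completely characterized, and the drift, damping and size of the field-induced feature obey sharp bounds. A single Hall resonance must fall in frequency and cannot broaden as the field rises. A resonance that stays fixed and broadens requires physics outside this model.

## Methods

**Operator form.** Let $\mathcal G$ be the closed space of square-integrable gradients of potentials that vanish on both electrodes. For a periodic medium, use periodic potentials. Let $\mathbf E_0$ be the real field produced by a unit applied mean field when all $\mathbf P_a=0$, so that $\epsilon_d\mathbf E_0\perp\mathcal G$. The quasi-static equations and the measured permittivity are

$$\mathbf E-\mathbf E_0\in\mathcal G,\qquad\mathbf D\perp\mathcal G,\qquad\epsilon=\langle\mathbf E_0\cdot\mathbf D\rangle ,$$

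where brackets denote the volume average.

Let $\Pi$ be the orthogonal projector onto $\epsilon_d^{1/2}\mathcal G$, and put $\mathsf N=\epsilon_d^{-1/2}\Pi\epsilon_d^{-1/2}\ge0$. With $\mathbf P=\sum_a\mathbf P_a$, these equations become

$$\mathbf E=\mathbf E_0-\mathsf N\mathbf P,\qquad\epsilon=\epsilon_\infty+\langle\mathbf E_0\cdot\mathbf P\rangle,\qquad\epsilon_\infty=\langle\mathbf E_0\cdot\epsilon_d\mathbf E_0\rangle .$$

Collect the fields $\rho_a^{1/2}\mathbf P_a$ into one Hilbert-space vector $x$, and define $S$ by $Sx=\mathbf P$. Multiplying (1) by $\rho_a^{-1/2}$ gives $(K+s+sBA)x=f$, where

$$K=\rho^{-1/2}k\rho^{-1/2}+S^T\mathsf NS,\qquad A=\rho^{-1/2}h\rho^{-1/2},\qquad f=S^T\mathbf E_0 .$$

Here $T$ denotes transposition without complex conjugation. Therefore

$$\epsilon=\epsilon_\infty+f^T(K+s+sBA)^{-1}f .\tag{12}$$

The vector $f$ is real. The operator $K$ is real, bounded, symmetric and non-negative. The operator $A$ is real and antisymmetric, with $\|A\|=\mu$.

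At $s=i\omega$, the operator $K+i\omega BA$ is self-adjoint. So $\mathcal R_B=(K+i\omega BA+i\omega)^{-1}$ exists, and $\|\mathcal R_B\|\le1/\omega$.

**Laminates.** Laminates with widely separated layer thicknesses are limits of periodic composites, and are counted as composites in the usual way [12]. Take a material with $\mathbf D=\epsilon_d\mathbf E+\mathbf P$ and $\mathbf E=X\mathbf P$, where $\epsilon_d$ is a scalar. Layer it, at volume fraction $c$ and with normal $\mathbf n$, with the plain dielectric $\epsilon_d$.

By continuity of tangential $\mathbf E$ and normal $\mathbf D$, the field in the dielectric is $X\mathbf P+\mathbf n(\mathbf n\cdot\mathbf P)/\epsilon_d$. Averaging replaces $X$ by $[X+(1-c)\mathbf n\mathbf n^T/\epsilon_d]/c$.

Do this along $x$ and then along $y$, with fractions $c_1$ and $c_2$. The effective tensor is

$$\epsilon_d+\phi\,[X+\mathrm{diag}(k_1,k_2,0)]^{-1},\qquad\phi=c_1c_2,\quad k_1=\frac{1-c_1}{\epsilon_d},\quad k_2=\frac{c_1(1-c_2)}{\epsilon_d}.\tag{13}$$

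Any $k_1,k_2\ge0$ with $k_1+k_2=(1-\phi)/\epsilon_d$ can be obtained. For one isotropic free carrier and $B$ along $z$,

$$\epsilon_{xx}=\epsilon_d+\frac{\phi}{k_1+s\rho+s^2B^2R_H^2/(k_2+s\rho)} .\tag{14}$$

These responses have the form (12) with finite matrices.

**Proof of Result 1.** Let $m_\kappa$ be the spectral measure of $K+i\kappa A$ in the vector $f$. Equation (12) gives (2), with total weight $\|f\|^2$.

For the converse, set $\epsilon_d=\epsilon_\infty$ and first consider one term $m/(t+i\omega)$, with $m>0$ and $t$ real. Fix $t_0>|t|$. For small $\rho$, choose

$$\phi=m\rho,\qquad k_1=t_0\rho,\qquad k_2=\frac{1-\phi}{\epsilon_d}-k_1,\qquad R_H^2=\frac{k_2(t_0-t)\rho}{\kappa^2}.$$

Since $s^2B^2=-\kappa^2$, the denominator in (14) is $\rho(t+i\omega)+O(\rho^2)$. Thus $\epsilon_{xx}\to\epsilon_d+m/(t+i\omega)$ as $\rho\to0$, locally uniformly together with its derivatives along the curve.

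Now stack $L$ such laminates in equal layers normal to $z$, giving them weights $Lm_1,\dots,Lm_L$. Their tensors do not couple $z$ to the plane, so $\epsilon_{xx}$ of the stack is their arithmetic mean. This yields every finite sum of terms, and such sums approximate (2) locally uniformly. ∎

**Proof of Result 2.** From (2), $\epsilon''=\int\omega\,dm_\kappa/(t^2+\omega^2)$. The derivative in (3) is $\omega\,d/d\omega$ at fixed $\kappa$, which equals $-\int i\omega\,dm_\kappa/(t+i\omega)^2$. Taking the modulus inside the integral proves (3). A single term gives equality, and the laminates above approach it.

With $\omega_j=\omega(1+j\delta)$, the $n$th difference of $1/(t+i\omega_j)$ has modulus

$$\frac{n!\,(\delta\omega)^n}{\prod_{j=0}^n|t+i\omega_j|}\le n!\,\delta^n\frac{\omega}{t^2+\omega^2}.$$

Integration over $m_\kappa$ proves (4).

For field-dependent $\rho$, leave the polarizations unscaled. Then $\epsilon-\epsilon_\infty=f_0^T\mathsf Z^{-1}f_0$, where $\mathsf Z=K_0+i\omega(\rho+Bh)$. Here $f_0$ is real, $K_0$ is real symmetric, and neither depends on $\omega$ or $B$.

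Put $u=\mathsf Z^{-1}f_0$ and $v=(\mathsf Z^T)^{-1}f_0$. Both $f_0^Tu$ and $f_0^Tv$ equal $\epsilon-\epsilon_\infty$. Taking imaginary parts of $u^\dagger\mathsf Zu$ and $v^\dagger\mathsf Z^Tv$ therefore gives

$$\epsilon''=\omega\|\rho^{1/2}u\|^2=\omega\|\rho^{1/2}v\|^2 .$$

The derivative in (3) annihilates $\omega Bh$, so it equals $-i\omega\,v^T(\rho-\partial\rho/\partial\ln B)u$. The Cauchy–Schwarz inequality bounds this by $M\epsilon''$. ∎

**Proof of Result 3.** The poles are first continued to complex fields. The Schwarz lemma is then applied to symmetric functions of them, a device taken from the theory of algebroid functions [17] and of the symmetrized bidisc [18].

*Step 1: complex fields.* Put $r=1/B$ and $q=1/(sB)$. By (12),

$$U(q,r):=sB(\epsilon-\epsilon_{\rm bg})=f^T(qK+r+A)^{-1}f-\int\frac{d\nu(t)}{qt+r}.$$

For $\mathrm{Re}\,q>0$ and $\mathrm{Re}\,r>0$, the Hermitian part of $qK+r+A$ is at least $\mathrm{Re}\,r$. So $U$ is holomorphic there, and $|U|\le(\|f\|^2+\|\nu\|)/\mathrm{Re}\,r$.

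For $r$ in the given real interval, $U$ is rational in $q$. The bound excludes poles in the closed right half-plane, including $0$ and $\infty$. The poles are therefore exactly $q=-\Lambda_k$, where

$$\Lambda_k=-\frac1{Bs_k},\qquad\mathrm{Re}\,\Lambda_k>0 .$$

In particular, $\Gamma>0$.

*Step 2: continuation of the poles.* Set $w=(q+1)/(q-1)$ and expand $U=\sum_{j\ge0}u_j(r)w^{-j}$ for $|w|>1$. Each $u_j$ is holomorphic in $\mathrm{Re}\,r>0$. On the real interval, the poles $w_k=(\Lambda_k-1)/(\Lambda_k+1)$ are the roots of a polynomial $\chi=w^N+d_1w^{N-1}+\dots+d_N$.

Kronecker's theorem [19] states that such a series is rational with reduced denominator $\chi$ if and only if

$$u_j+d_1u_{j-1}+\dots+d_Nu_{j-N}=0\quad(j>N)\qquad\text{and}\qquad\det(u_{i+j-1})_{i,j=1}^N\ne0 .$$

Solving the first $N$ recurrences extends the $d_j$ meromorphically to $\mathrm{Re}\,r>0$. By the identity theorem, all the recurrences persist.

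Away from the isolated zeros of the determinant, $\chi$ is thus the reduced denominator of $U$, and its roots satisfy $|w_k|\le1$. The $d_j$ are consequently bounded, so their singularities are removable. By continuity, $|w_k|\le1$ for all $\mathrm{Re}\,r>0$.

If $\psi$ is holomorphic near the closed unit disc, then

$$\sum_k\psi(w_k)=\frac1{2\pi i}\oint\psi\,\frac{\chi'}{\chi}\,dw$$

is holomorphic in $r$, where the contour is a circle of radius slightly above 1. By Newton's identities, so is $\prod_k\psi(w_k)$.

*Step 3: the inequalities.* Let a dot denote $r\,d/dr=-d/d\ln B$. For $\mathrm{Re}\,z>0$, the function $F(r)=\sum_k(\Lambda_k+z)^{-1}$ is holomorphic by Step 2 and has non-negative real part. At real $r$, the Schwarz–Pick lemma for the half-plane gives

$$|\dot F|\le\mathrm{Re}\,F .\tag{15}$$

As $z\to0$, $F$ tends to $B\Gamma$. So $|d\ln(B\Gamma)/d\ln B|\le1$, which is (5).

For $N=2$, put $T=\Lambda_1+\Lambda_2$ and $W=\Lambda_1\Lambda_2=(B\omega_0)^{-2}$. Both are real and positive on the interval, and $T/\sqrt W=1/Q$. Then

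$$F=\frac{2z+T}{z^2+Tz+W},\qquad\dot F=\frac{\dot T(W-z^2)-\dot W(2z+T)}{(z^2+Tz+W)^2}.$$

At the field considered, let $z\to i\sqrt W$. Then $\mathrm{Re}\,F\to2/T$ and $|\mathrm{Im}\,\dot F|\to2|\dot W|/(T^2\sqrt W)$. So (15) gives $|\dot W|/W\le1/Q$. Since $\dot W/W=2(1+d\ln\omega_0/d\ln B)$, this is (7).

For (6), fix a real $r_0$ in the interval and put $\lambda=\Lambda_1(r_0)$. The function

$$\Psi(r)=\prod_k\frac{\Lambda_k(r)-\lambda}{\Lambda_k(r)+\bar\lambda}$$

is holomorphic, has modulus at most 1, and vanishes at $r_0$. The Schwarz lemma gives $|\dot\Psi(r_0)|\le1/2$, that is,

$$|\dot\Lambda_1|\le\mathrm{Re}\,\lambda\prod_{k\ne1}\left|\frac{\Lambda_k+\bar\lambda}{\Lambda_k-\lambda}\right| .$$

Dividing by $|\lambda|$ and substituting $\Lambda_k=-1/(Bs_k)$ gives (6).

*Step 4: sharpness.* The line (14) has $\Gamma=(k_1+k_2)/[\rho(1+\beta^2)]$. Its exponent $-2\beta^2/(1+\beta^2)$ approaches both ends of (5).

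For (7), use (13) with $k_1=k_2=k$ and a conductor containing two free carrier species. The poles are $-k\sigma$ and $-k\bar\sigma$, where $\sigma=\sum_{a=1}^2(\rho_a+iBR_{H,a})^{-1}$. As $\rho_2\to0$,

$$V:=B\sigma\to\frac1{r\rho_1+iR_{H,1}}-\frac i{R_{H,2}} .$$

Let $\vartheta=\arg(r\rho_1+iR_{H,1})$ and $\theta=\arg V$. In this limit $\dot V=-e^{-2i\vartheta}\,\mathrm{Re}\,V$ and $1/(2Q)=\cos\theta$. Hence

$$1+\frac{d\ln\omega_0}{d\ln B}=-\mathrm{Re}\frac{\dot V}V=\frac{\cos(2\vartheta+\theta)}{2Q}.$$

Given $\theta\in(0,\pi/2)$, choose $R_{H,1}$ so that $\vartheta=-\theta/2$ or $\vartheta=(\pi-\theta)/2$. Then choose $R_{H,2}$ so that $\arg V=\theta$. The two choices give $\pm1/(2Q)$. ∎

**Proof of Result 4.** The resolvent identity, used twice, gives

$$\mathcal R_B=\mathcal R_0-sB\,\mathcal R_0A\mathcal R_0+s^2B^2\,\mathcal R_0A\mathcal R_BA\mathcal R_0 .$$

Since $\mathcal R_0^T=\mathcal R_0$ and $A^T=-A$, the term linear in $B$ drops out of the quadratic form. For any complex vector $y$,

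$$y^T(\mathcal R_B-\mathcal R_0)y=\omega^2B^2\,(A\mathcal R_0y)^T\mathcal R_B\,(A\mathcal R_0y).\tag{16}$$

Take $y=f$ and put $x_0=\mathcal R_0f$, so that $\omega\|x_0\|^2=\epsilon''(\omega,0)$. The bounds $\|\mathcal R_B\|\le1/\omega$ and $\|A\|=\mu$ give (8).

Next set $\Phi=\omega^2(Ax_0)^T\mathcal R_0(Ax_0)$. This is analytic off the half-line $s\le0$, because $K\ge0$. Applying (16) with $y=Ax_0$ bounds $|\Delta\epsilon-B^2\Phi|$ by $\mu^4B^4\omega\|x_0\|^2$, which is (9).

Finally, (14) with $k_2=0$ and $k_1>0$ gives $\epsilon_{xx}=\epsilon_d+\phi/[k_1+i\omega\rho(1+\beta^2)]$. For this laminate, $|\Delta\epsilon|/\epsilon''(\omega,0)\to\beta^2$ as $\omega\to0$, so (8) is sharp. ∎
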